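\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the scaling limit of\\ long range trap models on $\mathbb Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a trap model on $\Z$ whose jump chain is centered and attracted to a $\beta$-stable law, $\beta\in(1,2]$, and whose iid trap depths are attracted to an $\alpha$-stable law, $\alpha\in(0,1)$. Barreto-Souza and Fontes showed that its scaling limit is a time changed $\beta$-stable process, which they call quasistable. We give a short proof of their theorem, in the same generality. We write the clock of the model as a Fourier integral. Its low frequencies converge because the walk and the environment do, and its high frequencies are small by one second moment computation. No invariance principle for local times, local limit theorem or analysis of deep traps is needed.
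\end{abstract}

\section{Introduction}

In a trap model, a random walk is held at each site for an exponential time whose mean, the depth of the site, is random and heavy tailed. Bouchaud~\cite{Bou} proposed such dynamics to explain aging in glassy systems. For the simple symmetric walk on $\Z$, the scaling limit is the singular diffusion of Fontes, Isopi and Newman~\cite{FIN}. In higher dimensions it is a Brownian motion run with an independent clock~\cite{BC}; see~\cite{FM} for general jump chains.

This paper concerns the long range model on $\Z$, whose scaling limit was found by Barreto-Souza and Fontes~\cite{BF}. The heart of the matter is the convergence of the {\em clock}, the time that the trapped walk needs to make a given number of steps. In~\cite{BF} this is deduced from Borodin's uniform invariance principle for local times~\cite{Bor}. The deduction uses the coupling of environments from~\cite{FIN}, a separation of deep from shallow traps, a law of large numbers at each deep trap, and a tightness argument in the $M_1$ topology.

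There are other routes to the clock. The passage from convergence of local times and of speed measures to convergence of time changed processes goes back to Stone~\cite{St}, and was developed for resistance forms by Croydon, Hambly and Kumagai~\cite{CHK}. Combined with~\cite{Bor}, it would shorten the argument of~\cite{BF}, but the difficulty would remain inside Borodin's theorem. The clock is also a random walk in random scenery. For normal domains of attraction, Kesten and Spitzer~\cite{KS} obtained the limits of such sums from moment estimates for the local times of the walk and their increments. The functional approach of~\cite{DG} rests on the same estimates. Finally, there are general criteria for convergence of additive functionals~\cite{KK,No}, whose verification here would go through a local limit theorem. The recent Dirichlet form approach of~\cite{CY} treats symmetric walks of finite variance.

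Our proof never looks at the local time of the walk. We apply Fourier inversion to the environment and insert a Gaussian cutoff. The error is bounded by a second moment estimate in which the environment enters only through its total mass, so large depths need no special treatment. The estimate is proved in full in Lemmas~\ref{decay} and~\ref{second}. Apart from the continuity of stable local time, which is part of the definition of the limit, we quote only textbook results.

The tools themselves are classical. Fourier analysis of occupation measures is associated with Berman~\cite{Be}. It was applied to functionals of random walks by Borodin and Ibragimov~\cite{BI} and by Jeganathan~\cite{Je}, whose smoothing method is the closest in spirit to ours. Characteristic function bounds like Lemma~\ref{decay} are standard for stable walks (see~\cite{LR}), and Lemma~\ref{second} is a Fourier form of Kac's second moment formula. What we add is the observation that these two bounds, applied to the whole clock, suffice for the theorem.

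Section~\ref{model} describes the model and states the result, which is proved in Section~\ref{proof}. A short appendix checks that the limiting clock is invertible.

\section{Model and result}\label{model}

Let $X_n=\varepsilon_1+\dots+\varepsilon_n$, $X_0=0$, where the $\varepsilon_j$ are iid, integer valued, centered, and in the domain of attraction of a stable law of index $\beta\in(1,2]$. Put $\chi(u)=E(e^{iu\varepsilon_1})$. As in~\cite{BF}, we assume that
\begin{equation}\label{aper}
\chi(u)=1\quad\mbox{only if}\quad u\in2\pi\Z.
\end{equation}
The depths $\tau=\{\tau_k:k\in\Z\}$ are iid, strictly positive, independent of $X$, and in the domain of attraction of a stable law of index $\alpha\in(0,1)$. Given $\tau$, the trap model $\mathcal X=\{\mathcal X_t:t\geq0\}$ follows the steps of $X$, and waits at each visit to $k$ for an independent exponential time of mean $\tau_k$.

\paragraph{Scaling factors and rescaled process.}
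Choose $d_n=n^{1/\beta}v(n)$, with $v$ slowly varying, such that $X_n/d_n$ converges in distribution to a nondegenerate stable law. Choose $b_n$ and $a_n$ such that
\begin{equation}\label{scales}
d_nP(\tau_0>b_n)\to1,\qquad a_n=nb_n/d_n.
\end{equation}
Discarding finitely many $n$, we may suppose that $d_n\geq1$. The rescaled process is
$$\mathcal X^{(n)}_t=d_n^{-1}\mathcal X_{a_nt},\qquad t\geq0.$$

\paragraph{Limit process.}
Let $Z$ be the strictly stable L\'evy process with $X_n/d_n\Rightarrow Z_1$. Thus $E(e^{i\theta Z_t})=e^{-t\psi(\theta)}$, where $\psi(\theta)=c|\theta|^\beta(1+iq\operatorname{sgn}\theta)$ for some $c>0$ and $q\in\R$. By~\cite{Boy}, $Z$ has a jointly continuous local time $\phi$: almost surely,
\begin{equation}\label{occ}
\int_0^tf(Z_s)\,ds=\int_\R f(x)\phi(t,x)\,dx
\end{equation}
for all $t\geq0$ and all bounded Borel $f$. In particular, $\phi(t,x)$ is nondecreasing in $t$ and vanishes for $|x|>\sup_{s\leq t}|Z_s|$.

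Let $V$ be a two-sided $\alpha$-stable subordinator with L\'evy measure $\alpha y^{-1-\alpha}dy$, independent of $Z$. Write $\mu=dV$ and
$$S_t=\int_\R\phi(t,x)\,\mu(dx),\qquad t\geq0.$$
Almost surely, $S$ is an increasing homeomorphism of $[0,\infty)$; see the appendix.

\begin{theorem}[Barreto-Souza and Fontes~\cite{BF}]\label{main}
As $n\to\infty$,
$$\mathcal X^{(n)}\Longrightarrow(Z_{S^{-1}_t})_{t\geq0}$$
in distribution on $D([0,\infty),\R)$ with the $J_1$ topology, both laws being averaged over the environment.
\end{theorem}

\begin{remark}\rm
If $w$ is slowly varying and $xP(\tau_0>x^{1/\alpha}w(x))\to1$, then~(\ref{scales}) holds with $b_n=d_n^{1/\alpha}w(d_n)$. In~\cite{BF} this factor is printed with $w(n)$ in place of $w(d_n)$. We read this as a misprint, since the coupling used there requires~(\ref{scales}). When $w(n)/w(d_n)$ has a finite positive limit, the two choices differ only in the normalization of $V$.
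\end{remark}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Preliminaries}

\paragraph{Clock process.}
Let $Y_t=X_{N_t}$, where $N$ is a rate one Poisson process independent of $X$ and $\tau$, and put $A_t=\int_0^t\tau_{Y_s}\,ds$. This clock is continuous and strictly increasing. It is also unbounded, because a centered walk on $\Z$ is recurrent. The time change by $A^{-1}$ multiplies each holding time of $Y$ at $k$ by $\tau_k$, so we may take $\mathcal X=Y\circ A^{-1}$. Define
$$Z^{(n)}_t=d_n^{-1}Y_{nt},\qquad \mu_n=b_n^{-1}\sum_{k\in\Z}\tau_k\,\delta_{k/d_n},\qquad A^{(n)}_t=a_n^{-1}A_{nt}.$$
Since $a_n=nb_n/d_n$, we have
\begin{equation}\label{rep}
A^{(n)}_t=d_n\int_0^t\mu_n(\{Z^{(n)}_s\})\,ds,\qquad \mathcal X^{(n)}=Z^{(n)}\circ(A^{(n)})^{-1}.
\end{equation}

\paragraph{The walk and the environment.}
The L\'evy process $Z^{(n)}$ satisfies
$$E(e^{i\theta Z^{(n)}_t})=e^{-t\psi_n(\theta)},\qquad \psi_n(\theta)=n\big(1-\chi(\theta/d_n)\big).$$
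The convergence $X_n/d_n\Rightarrow Z_1$ is equivalent to $\psi_n\to\psi$ \cite[Section XVII.1]{Fe}. L\'evy processes converge in $J_1$ as soon as their laws at time $1$ converge \cite[Corollary VII.3.6]{JS}. Hence $Z^{(n)}\Rightarrow Z$.

For a bounded interval $J$, the variable $b_n\mu_n(J)$ is a sum of $d_n|J|+O(1)$ depths. So $\mu_n(J)\Rightarrow\mu(J)$ by~(\ref{scales}) and the stable limit theorem, jointly over disjoint intervals by independence. Squeezing between step functions gives $\int f\,d\mu_n\Rightarrow\int f\,d\mu$ for every continuous $f\geq0$ of compact support. This is equivalent to $\mu_n\Rightarrow\mu$ in the Polish space of Radon measures with the vague topology \cite[Theorem 16.16]{Ka}.

\paragraph{Two Fourier estimates.}
Fix $t>0$ and $\gamma\in(1,\beta)$. Below, $C$ denotes constants depending only on $t$, $\gamma$, the law of $\varepsilon_1$ and the sequence $(d_n)$. Let $I_n=[-\pi d_n,\pi d_n]$ and
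$$G_n(\theta)=\int_0^te^{-s\re\psi_n(\theta)}\,ds,\qquad \Phi_n(\theta)=\int_0^te^{i\theta Z^{(n)}_s}\,ds.$$

\begin{lemma}\label{decay}
For all $n$ and all $\theta\in I_n$, we have $G_n(\theta)\leq C(1+|\theta|)^{-\gamma}$.
\end{lemma}

\noindent{\bf Proof.} The function $\rho=1-\re\chi$ is even and continuous, and it is positive on $(0,\pi]$ by~(\ref{aper}). Characteristic functions converge locally uniformly, so
$$n\rho(\theta/d_n)=\re\psi_n(\theta)\to c|\theta|^\beta\quad\mbox{locally uniformly}.$$
Since $d_n\to\infty$ and $d_{n+1}/d_n\to1$, we can choose $n=n(u)$ with $ud_n\to1$ as $u\downarrow0$. It follows that $\rho(\lambda u)/\rho(u)\to\lambda^\beta$ for each $\lambda>0$; that is, $\rho$ is regularly varying at $0$ with index $\beta>\gamma$. Potter's bound \cite[Theorem 1.5.6]{BGT} then gives $c_1,u_0>0$ such that
$$\rho(u')\geq c_1(u'/u)^\gamma\rho(u),\qquad 0<u\leq u'\leq u_0.$$
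As $\rho$ is continuous and positive on $(0,\pi]$, we may take $u_0=\pi$ after decreasing $c_1$. For $1\leq|\theta|\leq\pi d_n$, the choice $u=1/d_n$, $u'=|\theta|/d_n$ yields
$$\re\psi_n(\theta)\geq c_1|\theta|^\gamma\,n\rho(1/d_n).$$
The numbers $n\rho(1/d_n)$ are positive and tend to $c$, so they are bounded away from $0$. The lemma follows from $G_n\leq\min\{t,1/\re\psi_n\}$. $\square$

\begin{lemma}\label{second}
For all $n$ and all measurable $h:I_n\to\mathbb C$ with $|h|\leq1$,
$$E\,\bigg|\int_{I_n}h(\theta)\Phi_n(\theta)\,d\theta\bigg|^2\leq C\int_{I_n}\frac{|h(\theta)|}{(1+|\theta|)^{\gamma}}\,d\theta.$$
\end{lemma}

\noindent{\bf Proof.} Put $H(x)=\int_{I_n}h(\theta)e^{i\theta x}d\theta$. The left hand side equals
$$E\,\bigg|\int_0^tH(Z^{(n)}_s)\,ds\bigg|^2=2\re\int_0^t\!\!\int_0^{t-s}E\Big(\overline{H(Z^{(n)}_s)}\,H(Z^{(n)}_{s+u})\Big)\,du\,ds.$$
By independence of the increments,
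$$E\big(e^{-i\eta Z^{(n)}_s+i\theta Z^{(n)}_{s+u}}\big)=e^{-s\psi_n(\theta-\eta)}\,e^{-u\psi_n(\theta)}.$$
So the left hand side is at most
$$2\int_{I_n}|h(\theta)|\,G_n(\theta)\bigg(\int_{I_n}G_n(\theta-\eta)\,d\eta\bigg)d\theta.$$
Since $G_n$ has period $2\pi d_n$, the inner integral equals $\int_{I_n}G_n$. Now apply Lemma~\ref{decay} to both factors, recalling that $\gamma>1$. $\square$

\subsection{Convergence of the clock and of the trap model}

\paragraph{Path space and topology.}
We use the following description of the $J_1$ topology \cite[Proposition 3.5.3]{EK}. One has $f_n\to f$ if and only if there are increasing homeomorphisms $\lambda_n$ of $[0,\infty)$ such that $\lambda_n\to\mathrm{id}$ and $f_n\circ\lambda_n\to f$, both locally uniformly. In that case $f_n(s)\to f(s)$ at every continuity point of $f$, and $\limsup_n\sup_{s\leq t}|f_n(s)|\leq\sup_{s\leq t+1}|f(s)|$ for every $t$.

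By Skorohod's representation theorem, we realize $Z^{(n)}\to Z$ almost surely on one probability space, and $\mu_n\to\mu$ almost surely on another. We work on the product of the two spaces. Each pair $(Z^{(n)},\mu_n)$ has its original law, and so does $(Z,\mu)$. We define $A^{(n)}$ and $\mathcal X^{(n)}$ on this space by~(\ref{rep}).

\paragraph{An auxiliary result.}
In the next statement the environment is deterministic and arbitrary.

\begin{theorem}\label{clock}
Let $m_n$ be Radon measures carried by $d_n^{-1}\Z$ which converge vaguely to a Radon measure $m$ on $\R$. Then, for each $t>0$,
$$B_n:=d_n\int_0^tm_n(\{Z^{(n)}_s\})\,ds\ \longrightarrow\ B:=\int_\R\phi(t,x)\,m(dx)\quad\mbox{in probability}.$$
\end{theorem}

\noindent{\bf Proof.} Let $g\geq0$ be continuous, of compact support, and equal to $1$ on $[-K,K]$. On the event $\{\sup_{s\leq t+1}|Z_s|<K\}$, replacing $m_n,m$ by $gm_n,gm$ leaves $B$ unchanged, and almost surely leaves $B_n$ unchanged for all large $n$. The probability of this event tends to $1$ as $K\to\infty$. We may therefore assume that the measures are finite and that $m_n\to m$ weakly. Dividing by a constant, we also assume that $m_n(\R)\leq1$.

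Put $\hat m_n(\theta)=\int e^{-i\theta x}m_n(dx)$, and define $\hat m$ likewise. Then $|\hat m_n|\leq1$ and $\hat m_n\to\hat m$ pointwise. For $x\in d_n^{-1}\Z$, Fourier inversion reads $d_nm_n(\{x\})=\frac1{2\pi}\int_{I_n}e^{i\theta x}\hat m_n(\theta)\,d\theta$. Hence
$$B_n=\frac1{2\pi}\int_{I_n}\hat m_n(\theta)\Phi_n(\theta)\,d\theta.$$
For $\sigma>0$, let $B_{n,\sigma}$ be the same expression with the factor $e^{-\sigma\theta^2/2}$ inserted in the integral.

\medskip\noindent{\em High frequencies.} Lemma~\ref{second}, with $h(\theta)=(1-e^{-\sigma\theta^2/2})\hat m_n(\theta)$, gives
\begin{equation}\label{high}
\sup_nE|B_n-B_{n,\sigma}|^2\leq C\int_\R\frac{1-e^{-\sigma\theta^2/2}}{(1+|\theta|)^\gamma}\,d\theta\ \longrightarrow\ 0\quad\mbox{as }\sigma\downarrow0.
\end{equation}

\noindent{\em Low frequencies.} Almost surely, $Z^{(n)}_s\to Z_s$ for all but countably many $s$. By~(\ref{occ}), it follows that $\Phi_n(\theta)\to\int e^{i\theta y}\phi(t,y)\,dy$ for all $\theta$. Also $|\Phi_n|\leq t$. Dominated convergence and Fubini's theorem give, almost surely,
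\begin{equation}\label{low}
\lim_{n\to\infty}B_{n,\sigma}=\int_\R\int_\R\frac{e^{-(y-x)^2/(2\sigma)}}{\sqrt{2\pi\sigma}}\,\phi(t,y)\,dy\,m(dx).
\end{equation}
Since $\phi(t,\cdot)$ is bounded and continuous, the right hand side tends almost surely to $B$ as $\sigma\downarrow0$.

\medskip
Letting first $n\to\infty$ and then $\sigma\downarrow0$ in $|B_n-B|\leq|B_n-B_{n,\sigma}|+|B_{n,\sigma}-B|$, we obtain the result from~(\ref{high}) and~(\ref{low}). $\square$

\bigskip
\noindent{\bf Proof of Theorem~\ref{main}.} Apply Theorem~\ref{clock} to almost every realization of $(\mu_n)$ and $\mu$, and integrate over the environment. This shows that $A^{(n)}_t\to S_t$ in probability for each $t$. Thus every subsequence has a further subsequence along which, almost surely, $A^{(n)}_t\to S_t$ for all rational $t$. The clocks are increasing and $S$ is continuous, so along it $A^{(n)}\to S$ locally uniformly.

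Fix a realization for which this holds and $Z^{(n)}\to Z$. Take increasing homeomorphisms $\lambda_n$ with $\lambda_n\to\mathrm{id}$ and $Z^{(n)}\circ\lambda_n\to Z$ locally uniformly, and set
$$\kappa_n=A^{(n)}\circ\lambda_n\circ S^{-1}.$$
These are increasing homeomorphisms of $[0,\infty)$. Along the subsequence, we have by~(\ref{rep})
$$\kappa_n\to\mathrm{id},\qquad \mathcal X^{(n)}\circ\kappa_n=Z^{(n)}\circ\lambda_n\circ S^{-1}\to Z\circ S^{-1},$$
both locally uniformly. This says that $\mathcal X^{(n)}\to Z\circ S^{-1}$ in $J_1$. Since the first subsequence was arbitrary, the whole sequence converges in probability, and hence in distribution. $\square$

\begin{remark}\rm
The depths being iid and heavy tailed was used only to obtain $\mu_n\Rightarrow\mu$ and the invertibility of $S$. The proof therefore applies to any positive depths, independent of the walk, for which these two properties hold with some random Radon measure $\mu$.
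\end{remark}

\section*{Appendix: The limiting clock}

We check that $S$ is almost surely an increasing homeomorphism of $[0,\infty)$. This is known~\cite{KS,BF}, and is included for completeness.

Clearly $S_0=0$. For $t$ in a bounded interval, the functions $\phi(t,\cdot)$ vanish outside a common compact set, so $S$ is finite and continuous by the joint continuity of $\phi$. For $s<t$, the function $\phi(t,\cdot)-\phi(s,\cdot)$ is continuous and nonnegative, with integral $t-s$. It is therefore positive on an open interval. Since $\mu$ charges every open interval, $S_t>S_s$.

Finally, the scaling of $Z$ shows that $\phi(t,\cdot)$ has the law of $t^{1-1/\beta}\phi(1,t^{-1/\beta}\,\cdot)$. By the scaling of $V$ and independence, $S_t$ has the law of $t^{1-1/\beta+1/(\alpha\beta)}S_1$. As $S_1>0$, we get $S_t\to\infty$ in probability, and almost surely by monotonicity.

\end{document}
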